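\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}

\title{On quadratic Weyl sums over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L20; Secondary 11L07, 11L15.}

\begin{document}

\maketitle

\section{Introduction}

The subject of this paper is the sum
\[
  f(\alpha,\beta;x)=\sum_{x<n\le 2x}\Lambda(n)e(\alpha n^2+\beta n),
\]
in which $\Lambda$ denotes von Mangoldt's function and $e(z)=e^{2\pi iz}$. Its size depends on the rational approximations to $\alpha$, which we measure by
\[
  \Xi_X(\alpha)=\min_{q\ge 1}\left(q+X^2\|q\alpha\|\right),\qquad \Xi(\alpha)=\Xi_x(\alpha).
\]
One always has $1\le \Xi(\alpha)\le 2x$. Ghosh \cite{Gh}, for $\beta=0$, and Harman \cite{Ha}, in general, proved estimates that amount to
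\begin{equation}\label{ghosh}
  f(\alpha,\beta;x)\ll x^{7/8+\eps}+x^{1+\eps}\Xi(\alpha)^{-1/4}.
\end{equation}

To our knowledge, the exponent $7/8$ has not been lowered since 1981, although there has been progress in every other degree. Maynard, Pandey and Radziwi{\l}{\l} \cite{MPR} recently replaced Vinogradov's exponent $4/5$ for linear sums by $19/24$. For higher degrees, see Kumchev \cite{Ku1} and Zhao \cite{Zh}, and for sums over short intervals, see \cite{Ku2} and \cite{MPPTW}. In the quadratic case, larger savings for general $\alpha$ have required sieve weights in place of $\Lambda$, as in \cite{HK}. When $\beta=0$ and $\Xi(\alpha)$ is not too large, one can do better by means of Dirichlet characters. The following is the quadratic case of a theorem of Ren \cite{Ren}.

\begin{theorem}\label{th1}
  For all real $\alpha$,
  \[
    f(\alpha,0;x)\ll x^{\eps}\left(x^{1/2}\Xi(\alpha)^{1/2}+x^{4/5}+x\,\Xi(\alpha)^{-1/2}\right).
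  \]
\end{theorem}

This gives nothing beyond \eqref{ghosh} when $\Xi(\alpha)\ge x^{3/4}$, a condition that holds for all $\alpha\in[0,1]$ outside a set of measure $O(x^{-1/2})$. Our main result passes the exponent $7/8$ throughout this range, with very few exceptions.

\begin{theorem}\label{th2}
  There is an absolute constant $C$ with the following property. For every fixed $\delta>0$ and every $x\ge 2$, there is a set $\mathfrak E=\mathfrak E(x,\delta)\subset\mathbb R/\mathbb Z$, consisting of $O_\delta(x^{C\delta})$ intervals of length $x^{-2}$, such that
  \begin{equation}\label{main}
    \sup_{\beta\in\mathbb R}|f(\alpha,\beta;x)|\le x^{7/8-\delta}
  \end{equation}
  whenever $\alpha\notin\mathfrak E$ and $\Xi(\alpha)\ge x^{3/4-3\delta}$.
\end{theorem}

The sum varies with $\alpha$ on the scale $x^{-2}$, so there are about $x^2$ essentially different values of $\alpha$. Theorem \ref{th2} says that Ghosh's bound can be improved by a power of $x$ for all but $O(x^\eps)$ of those under consideration. By comparison, Hua's fourth moment estimate allows $x^{1/2+4\delta+\eps}$ exceptional intervals, even for $\beta=0$. For a concrete case, let $x^{3/4}\le q\le x^{5/4}$. Every reduced fraction $a/q$ then has $\Xi(a/q)\ge x^{3/4}$, so \eqref{main} holds at $\alpha=a/q$ for all but $O(x^{C\delta})$ of the reduced residues $a$ modulo $q$.

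The set $\mathfrak E$ is too small to affect the usual minor arc integrals. Consequently, the bounds that come from combining \eqref{ghosh} with Hua's lemma can be improved with no exceptions.

\begin{theorem}\label{th3}
  Let $0<\delta<1/24$. For all $\alpha\notin\mathfrak E(x,\delta)$,
  \begin{equation}\label{all}
    f(\alpha,0;x)\ll x^{7/8-\delta}+x^{1+\eps}\Xi(\alpha)^{-1/2}.
  \end{equation}
  Further, let $\mathfrak m=\{\alpha\in[0,1]:\Xi(\alpha)\ge x^{1/3}\}$. For every real $s>4$ there is an $\eta>0$ such that
  \begin{equation}\label{moment}
    \int_{\mathfrak m}|f(\alpha,0;x)|^s\,d\alpha\ll x^{2+\frac78(s-4)-\eta}.
  \end{equation}
\end{theorem}

One of our tools is a Type I estimate that also goes beyond $7/8$. It has the following consequence for the divisor functions $\tau_2$ and $\tau_3$.

\begin{theorem}\label{th4}
  For $k=2,3$ and all real $\alpha$ and $\beta$,
  \[
    \sum_{x<n\le 2x}\tau_k(n)e(\alpha n^2+\beta n)\ll x^{5/6+\eps}+x^{1+\eps}\Xi(\alpha)^{-3/16}.
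  \]
\end{theorem}

We have not been able to remove the set $\mathfrak E$ from Theorem \ref{th2}, so we do not improve \eqref{ghosh} for a prescribed $\alpha$. The constant $C$ is effective but large, and we have not computed it.

After the Type I estimate is applied, the only part of $f$ that can have size near $x^{7/8}$ comes from integers $mp$ with $p$ prime and close to $x^{1/4}$. If this part is large for many $\alpha$, then a single sequence in $m$ correlates with all the corresponding phases $e(\alpha p^2m^2)$. The Hal\'asz--Montgomery method \cite{Mo}, which Bourgain \cite{Bo} used in a related form for sums over squares, then shows that many differences $\alpha p^2-\alpha'p'^2$ lie near fractions with denominators up to about $x^{1/2}$. We reach a contradiction by adding these fractions around triangles. If the sums vanish, the denominators have large common factors, which is incompatible with the size of $\Xi(\alpha)$. If they do not, the denominators lie on an algebraic curve, to which we apply the bounds of Bombieri and Pila \cite{BP,Pi}.

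\begin{notation}
  The letter $p$, with or without accents and subscripts, denotes a prime. We write $\|z\|$ for the distance from $z$ to $\mathbb Z$, and $m\sim M$ for $M<m\le 2M$. Estimates involving $\eps$ are asserted for every fixed $\eps>0$. Implied constants may depend on $\eps$, $\delta$ and $s$, and $x$ is assumed to be large in terms of these.
\end{notation}

\section{Auxiliary results}

The function $\Xi_X$ is even and has period $1$. If the minimum in its definition is attained at $q$ and $\|q\alpha\|=|q\alpha-a|$, then $(a,q)=1$. Dirichlet's theorem gives $\Xi_X(\alpha)\le 2X$ for $X\ge1$, and for all $X,Y>0$ we have
\begin{equation}\label{scale}
  \Xi_Y(\alpha)\ge\min(1,Y^2X^{-2})\,\Xi_X(\alpha).
\end{equation}
In particular, $\Xi_X\asymp\Xi_Y$ when $X\asymp Y$.

\begin{lemma}\label{lattice}
  Let $T,\eta>0$ and $X^2=T/\eta$. Let $\mathcal L$ be the set of pairs of integers $(t,b)$ with $1\le t\le T$ and $|t\alpha-b|\le\eta$. Then either $|\mathcal L|\ll T\eta$, or all elements of $\mathcal L$ are multiples of one primitive pair. In both cases,
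  \[
    |\mathcal L|\ll T\eta+T\,\Xi_X(\alpha)^{-1}.
  \]
\end{lemma}

\begin{proof}
  A symmetric convex region in the plane that contains two independent integer points has $O(A)$ integer points, where $A$ is its area. This gives the alternative. If every element of $\mathcal L$ is a multiple of $(t_0,b_0)$, with $t_0\ge1$, then
  \[
    |\mathcal L|\le\min\left(\frac T{t_0},\frac{\eta}{|t_0\alpha-b_0|}\right)\le\frac{2T}{t_0+X^2|t_0\alpha-b_0|}\le\frac{2T}{\Xi_X(\alpha)}. \qedhere
  \]
\end{proof}

Next we record Weyl's inequality in our notation.

\begin{lemma}\label{weyl}
  Let $X\ge1$ and let $J$ be an interval of length $O(X)$. Uniformly in $\beta$,
  \[
    \sum_{n\in J}e(\alpha n^2+\beta n)\ll X^{1+\eps}\,\Xi_X(\alpha)^{-1/2}.
  \]
\end{lemma}

\begin{proof}
  We may assume that $J$ has length at most $X$. By differencing, the square of the modulus of the sum is
  \[
    \ll X+\sum_{1\le t\le 2X}\min\left(X,\|t\alpha\|^{-1}\right).
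  \]
  For $X^{-1}\le\eta\le1$, Lemma \ref{lattice} and \eqref{scale} show that $\|t\alpha\|\le\eta$ for $O(X\eta+X^2\eta/\Xi_X(\alpha))$ of these $t$. Sum over dyadic $\eta$ and use $\Xi_X(\alpha)\le2X$.
\end{proof}

\begin{lemma}\label{multiples}
  Let $U,M,S\ge1$ and $X^2=UM^2$. The number of positive integers $u\le U$ with $\Xi_M(u\alpha)\le S$ is
  \[
    \ll (SU)^{\eps}\left(\frac{S^2U}{M^2}+\frac{SU}{\Xi_X(\alpha)}\right).
  \]
\end{lemma}

\begin{proof}
  For each such $u$ there are $r\ge1$ and $b$ with $r+M^2|ru\alpha-b|\le S$. Thus $(ru,b)$ lies in the set $\mathcal L$ of Lemma \ref{lattice}, with $T=SU$ and $\eta=SM^{-2}$. If $|\mathcal L|\ll T\eta$, the divisor bound completes the proof.

  Otherwise $(ru,b)=l(t_0,b_0)$ for a fixed pair with $1\le t_0\le SU$. Write $u=du'$, where $d=(u,t_0)$. Then $t_0/d$ divides $r$, so that $d\ge t_0/S$ and $l\ge u'$. It follows that
  \[
    u't_0\le SU,\qquad u'M^2|t_0\alpha-b_0|\le S,
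  \]
  and hence $u'\le 2SU/\Xi_X(\alpha)$. There are $O(t_0^{\eps})$ choices for $d$.
\end{proof}

We shall use two known bounds for integer points on curves.

\begin{lemma}\label{points}
  Let $B\ge2$.

  {\rm(i)} If $a,b,c$ are nonzero integers, then $am^2+bn^2=c$ has $O(|abcB|^{\eps})$ integer solutions with $1\le m,n\le B$.

  {\rm(ii)} An irreducible algebraic curve of degree $d$ in $\mathbb C^4$ has $O_{d,\eps}(B^{1/d+\eps})$ integer points in $[1,B]^4$.
\end{lemma}

\begin{proof}
  Part (i) is \cite[Lemma 3.5]{VW}. Part (ii) is Pila's extension \cite{Pi} of the theorem of Bombieri and Pila \cite{BP}. One may assume there that the curve is defined over $\mathbb Q$, since otherwise its rational points lie in its intersection with a conjugate curve.
\end{proof}

\section{Multilinear Weyl sums}

In this section $M\ge\frac12$, $N\ge1$ and $MN\asymp x$, and we abbreviate $\Xi(\alpha)$ to $\Xi$. The first lemma is the classical Type II estimate.

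\begin{lemma}\label{typeII}
  Suppose that $M\ge1$, $|a_m|\le1$ and $|b_n|\le1$. Then
  \[
    \sum_{\substack{m\sim M,\ n\sim N\\ x<mn\le2x}}a_mb_n\,e(\alpha m^2n^2+\beta mn)\ll x^{1+\eps}\left(N^{-1/2}+M^{-1/4}+\Xi^{-1/4}\right).
  \]
\end{lemma}

\begin{proof}
  By Cauchy's inequality, Lemma \ref{weyl} and the divisor bound, the square of the modulus of the sum is
  \[
    \ll M^2N+x^{\eps}M^2\sum_{1\le u\le4N^2}\Xi_M(u\alpha)^{-1/2}.
  \]
  For $1\le S\le 4M$, Lemma \ref{multiples} shows that the number of these $u$ with $\Xi_M(u\alpha)\le S$ is
  \[
    \ll x^{\eps}N^2\min\left(1,S^2M^{-2}+S\,\Xi^{-1}\right)\ll x^{\eps}N^2S^{1/2}\left(M^{-1/2}+\Xi^{-1/2}\right).
  \]
  The lemma follows on summing over dyadic $S$.
\end{proof}

For Type I sums we need to know that $\alpha m^2$ is seldom close to a fraction with small denominator. The set of such fractions is preserved by multiplication by any integer $d$, whereas the points $d\alpha m^2$ rarely come close to one another. In work on the fractional parts of $\alpha p^2$ (see Baker \cite{Ba} and the references there), an average over multiples of $\alpha$ is part of the problem. Here we introduce one artificially.

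\begin{lemma}\label{farey}
  Let $1\le S\ll N$, and let $W$ be the number of $m\sim M$ with $\Xi_N(\alpha m^2)\le S$. Then
  \[
    W\ll x^{\eps}M\left(S^{3/2}x^{-1/2}+S^{4/3}(M\Xi)^{-1/3}+SN^{-1}+S\,\Xi^{-1/2}\right).
  \]
\end{lemma}

\begin{proof}
  Let $1\le D\ll x$. If $m$ is counted by $W$ and $1\le d\le D$, then $d\alpha m^2$ lies within $DS/(rN^2)$ of a fraction $c/r$ with $r\le S$. Modulo $1$, these neighbourhoods can be covered by
  \[
    \ll\sum_{r\le S}r\cdot\frac Sr\le S^2
  \]
  intervals of length $DN^{-2}$. Cauchy's inequality therefore gives $(DW)^2\ll S^2Z$, where $Z$ is the number of solutions of
  \[
    \|\alpha v\|\le DN^{-2},\qquad v=dm^2-d'm'^2,
  \]
  with $d,d'\le D$ and with $m,m'$ counted by $W$.

  There are $O(x^{\eps}DW)$ solutions with $v=0$. By Lemma \ref{lattice}, with $T=4DM^2$ and $\eta=DN^{-2}$, the number of possible nonzero values of $v$ is $O(D^2M^2N^{-2}+DM^2\Xi^{-1})$. Each of them arises $O(x^{\eps}D^2)$ times, by Lemma \ref{points}(i). Hence
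  \[
    D^2W^2\ll x^{\eps}S^2\left(DW+D^4M^2N^{-2}+D^3M^2\Xi^{-1}\right),
  \]
  and so
  \[
    W\ll x^{\eps}\left(S^2D^{-1}+SDMN^{-1}+SMD^{1/2}\Xi^{-1/2}\right).
  \]
  To finish, take $D=1+\min\left((SN/M)^{1/2},(S^2\Xi/M^2)^{1/3}\right)$.
\end{proof}

\begin{lemma}\label{typeI}
  For each $m\sim M$, let $\beta_m$ be real and let $J_m$ be an interval of length $O(N)$. Then
  \[
    \sum_{m\sim M}\bigg|\sum_{n\in J_m}e(\alpha m^2n^2+\beta_mn)\bigg|\ll x^{1+\eps}\left(N^{-1/2}+x^{-1/6}+\Xi^{-3/16}\right).
  \]
\end{lemma}

\begin{proof}
  Let $\Delta=N^{-1/2}+x^{-1/6}+\Xi^{-3/16}$. By Lemma \ref{weyl}, it is enough to show that the quantity $W$ of Lemma \ref{farey} satisfies $W\ll x^{\eps}MS^{1/2}\Delta$. We shall combine our bounds for $W$ with the trivial bound $W\ll M$, using $\min(1,A)\le A^{\kappa}$ for $0\le\kappa\le1$.

  Suppose that $M\le\min(x^{4/9},\Xi^{1/2})$. Lemma \ref{multiples}, applied to $u=m^2$, gives
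  \[
    W\ll x^{\eps}M\min\left(1,S^2MN^{-2}+SM\Xi^{-1}\right)\ll x^{\eps}MS^{1/2}\left((M/N^2)^{1/4}+(M/\Xi)^{1/2}\right),
  \]
  which is acceptable. In the opposite case, Lemma \ref{farey} gives
  \[
    W\ll x^{\eps}MS^{1/2}\left(x^{-1/6}+(M\Xi)^{-1/8}+N^{-1/2}+\Xi^{-1/4}\right).
  \]
  This too is acceptable, because now
  \[
    (M\Xi)^{-1/8}\le\Xi^{-3/16}+(x^{-1/6})^{1/3}(\Xi^{-3/16})^{2/3}\ll\Delta. \qedhere
  \]
\end{proof}

\section{Large values of a bilinear sum}

In this section $\delta>0$ is fixed and smaller than a suitable absolute constant. We write $A\lesssim B$, or $B\gtrsim A$, when $A\le x^{c\delta}B$ for some absolute constant $c$ and all large $x$. Factors $x^{\eps}$ are absorbed by this notation. Since $\delta$ is small, a relation such as $N^{1/3}\lesssim1$ is false.

Let
\[
  x^{1/4-50\delta}\le N\le x^{1/4+50\delta},\qquad M=2x/N,
\]
so that $N^3\lesssim M\lesssim N^3$. Fix complex numbers $a_m$ with $|a_m|\le1$, and put
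\begin{equation}\label{G}
  G(\xi)=\max_{\beta,\,J}\bigg|\sum_{m\in J}a_m\,e(\xi m^2+\beta m)\bigg|,
\end{equation}
where $\beta$ runs over $\mathbb R$ and $J$ over the subintervals of $[1,M]$.

\begin{lemma}\label{large}
  Let $\mathcal A$ be a set of real numbers such that $\|\alpha-\alpha'\|\ge x^{-2}$ for distinct $\alpha,\alpha'\in\mathcal A$. Suppose that every $\alpha\in\mathcal A$ satisfies
  \[
    \Xi(\alpha)\ge x^{3/4-3\delta},\qquad\sum_{p\sim N}G(\alpha p^2)\ge x^{7/8-50\delta}.
  \]
  Then $|\mathcal A|\lesssim1$.
\end{lemma}

The proof occupies the rest of the section. Write $K=|\mathcal A|$. The hypotheses pass to subsets, so we may assume that $1\le K\le N$.

We begin by counting differences that are close to rationals. Since $\Xi(\alpha)\gtrsim N^3$, we have, for $\alpha\in\mathcal A$ and $S\ge1$,
\begin{equation}\label{inblock}
  \#\left\{p,p'\sim N:\ p\ne p',\ \Xi_M\left(\alpha(p^2-p'^2)\right)\le S\right\}\lesssim SN^{-1}.
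\end{equation}
Indeed, this is trivial for $S\ge M$. For $S\le M$, Lemma \ref{multiples} and the divisor bound show that the left side is $\lesssim S^2N^{-4}+SN^{-1}\lesssim SN^{-1}$. The next lemma is a substitute for \eqref{inblock} when two elements of $\mathcal A$ are involved.

\begin{lemma}\label{cross}
  Let $\alpha,\alpha'\in\mathcal A$ and $S\ge1$. The number of pairs of distinct primes $p,p'\sim N$ with $\Xi_M(\alpha p^2-\alpha'p'^2)\le S$ is $\lesssim S+(SN)^{1/2}$.
\end{lemma}

\begin{proof}
  We may assume that $S<M^2/(100N^4)$, since otherwise $N^2\lesssim S$. In particular, $S\lesssim N^2$.

  First discard every pair $(p,p')$ for which there is a prime $\tilde p\sim N$ with $\tilde p\ne p$ and $\Xi_M(\alpha(p^2-\tilde p^2))\le2S$. Discard also every pair for which the same holds with $\alpha',p'$ in place of $\alpha,p$. By \eqref{inblock}, we have discarded $\lesssim S$ pairs. For $r\le S$, let $\mathcal S_r$ be the set of triples $(p,p',b)$ in which $(p,p')$ is a remaining pair and
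  \begin{equation}\label{Sr}
    (b,r)=1,\qquad r+M^2\left|r(\alpha p^2-\alpha'p'^2)-b\right|\le S.
  \end{equation}
  Two different elements of $\mathcal S_r$ differ both in $p$ and in $p'$, for otherwise subtraction of the two approximations would show that they had been discarded. We must bound $\sum_r|\mathcal S_r|$. The terms with $|\mathcal S_r|\le x^{\delta}$ contribute $\lesssim S$. It therefore suffices to treat those $r$ with $|\mathcal S_r|\sim W$, where $x^{\delta}\le W\ll N$.

  Fix such an $r$. By \eqref{Sr}, the determinant of any three of the vectors $(p^2,p'^2,b)$ has modulus at most $96N^4SM^{-2}<1$, and so it vanishes. The ratios $p/p'$ are distinct. Hence there are integers $A,A'$ and $Q\ge1$, with $\gcd(A,A',Q)=1$, such that
  \begin{equation}\label{plane}
    Qb=Ap^2-A'p'^2\qquad\text{for all }(p,p',b)\in\mathcal S_r.
  \end{equation}
  For two different elements of $\mathcal S_r$, put
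  \[
    D=(p_1p_2')^2-(p_2p_1')^2\ne0.
  \]
  By \eqref{plane}, $Q$ divides $AD$ and $A'D$, so $Q$ divides $D$. Since neither $p_1$ nor $p_1'$ divides $D$, all the primes occurring in $\mathcal S_r$ are coprime to $Q$. The residues $p/p'$ modulo $Q$ are thus units with a common square, and they fall into $O(x^{\eps})$ classes. Within a class, the real numbers $p/p'\in[\frac12,2]$ are spaced at least $Q/(4N^2)$ apart. Therefore $W\ll x^{\eps}(1+N^2/Q)$, and so
  \[
    Q\le x^{\delta}N^2W^{-1}.
  \]

  Any two of the ratios $p/p'$ differ by at least $1/(4N^2)$, so we can choose two elements of $\mathcal S_r$ with $|D|\gg WN^2$. For both of them, \eqref{Sr} and \eqref{plane} give
  \[
    \left|(r\alpha-A/Q)p^2-(r\alpha'-A'/Q)p'^2\right|\le SM^{-2}.
  \]
  By Cramer's rule, $r\alpha-A/Q$ and $r\alpha'-A'/Q$ are $O(SW^{-1}M^{-2})$. Thus $t=rQ$ satisfies
  \begin{equation}\label{box}
    1\le t\le T,\qquad|t\alpha-A|\le\eta,\qquad|t\alpha'-A'|\le\eta,
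  \end{equation}
  where $T=x^{\delta}SN^2W^{-1}$ and $\eta=x^{\delta}TW^{-1}M^{-2}$. Moreover, $\gcd(t,A,A')=1$. Indeed, a common prime factor could not divide $Q$, so it would divide $r$, and by \eqref{plane} it would also divide $b$.

  Apply Lemma \ref{lattice} to $\alpha$ and to $\alpha'$. Either \eqref{box} allows $O(T\eta)$ values of $t$, or it determines both $A/t$ and $A'/t$, and then it determines $t$. Since $r$ divides $t$, the number of $r$ under consideration is
  \[
    \lesssim1+T\eta\lesssim1+S^2N^{-2}W^{-3}\lesssim1+SW^{-3}.
  \]
  These $r$ contribute $\lesssim W+S$. Finally, if there is any such $r$, then \eqref{box} gives
  \[
    N^3\lesssim\Xi(\alpha)\le T+x^2\eta\lesssim SN^4W^{-2},
  \]
  and so $W\lesssim(SN)^{1/2}$.
\end{proof}

We now use the hypothesis on $G$. For any finite family of real numbers $\xi_v$, choose $\beta_v$ and $J_v$ attaining the maximum in \eqref{G}. Cauchy's inequality in $m$ and Lemma \ref{weyl} give the Hal\'asz--Montgomery inequality
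\begin{align}
  \Big(\sum_vG(\xi_v)\Big)^2
  &\le M\sum_{v,w}\bigg|\sum_{m\in J_v\cap J_w}e\left((\xi_v-\xi_w)m^2+(\beta_v-\beta_w)m\right)\bigg|\notag\\
  &\lesssim M^2\sum_{v,w}\Xi_M(\xi_v-\xi_w)^{-1/2}.\label{HM}
\end{align}
For $\alpha\in\mathcal A$, let $\mathcal P_\alpha$ be the set of primes $p\sim N$ with $G(\alpha p^2)\ge x^{7/8-50\delta}/(4N)$. These primes contribute at least $\frac12x^{7/8-50\delta}\gtrsim MN^{1/2}$ to the sum in Lemma \ref{large}. By \eqref{HM}, and by \eqref{inblock} for dyadic $S\ll M$, we obtain $N\lesssim|\mathcal P_\alpha|+N^{1/2}$. Thus $|\mathcal P_\alpha|\gtrsim N$.

Let
\[
  \mathcal V=\{(\alpha,p):\alpha\in\mathcal A,\ p\in\mathcal P_\alpha\},
\]
so that $|\mathcal V|\gtrsim KN$. We call the elements of $\mathcal V$ with a given $\alpha$ a \emph{block}. For $v=(\alpha,p)$ put $\xi_v=\alpha p^2$, and define
\[
  h(v,w)=\Xi_M(\xi_v-\xi_w).
\]
We claim that there is an absolute constant $c>0$ such that
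\begin{align}
  \sum_{v,w\in\mathcal W}h(v,w)^{-1/2}&\ge x^{-c\delta}N^{-1}|\mathcal W|^2&&(\mathcal W\subset\mathcal V),\label{lower}\\
  \sum_{\substack{v,w\in\mathcal V\\h(v,w)\le T}}h(v,w)^{-1/2}&\le x^{c\delta}K^2\left(T^{1/2}+N^{1/2}+NK^{-1/10}\right)&&(1\le T\le N^2).\label{upper}
\end{align}
The first inequality follows from \eqref{HM}, since $G(\xi_v)\gtrsim MN^{-1/2}$ on $\mathcal V$.

For the second, we count the pairs $v=(\alpha,p)$, $w=(\alpha',p')$ with $h(v,w)\le S$. Lemma \ref{cross} deals with $p\ne p'$. Suppose that $S\le N$, and that $\gamma=\alpha-\alpha'$ satisfies $\Xi_M(\gamma p_i^2)\le S$ for two different primes $p_1,p_2\sim N$. Then $|r_ip_i^2\gamma-b_i|\le SM^{-2}$ for some $r_i\le S$ and $b_i$, and
\[
  |b_1r_2p_2^2-b_2r_1p_1^2|\le8S^2N^2M^{-2}<1.
\]
The two fractions $b_i/(r_ip_i^2)$ are therefore equal, and their reduced denominator divides $r_1r_2$. So $\gamma$ lies within $Sx^{-2}$ of a fraction with denominator at most $S^2$. For a given $\alpha$, this leaves $O(S^5)$ choices of $\alpha'$. The number of pairs with $p=p'$ is thus
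\[
  \ll K^2+K^2N\min(1,S^5K^{-1})\le K^2+K^2NS^{1/2}K^{-1/10}.
\]
This bound is trivial for $S>N$, because $K\le N$. Adding the bound from Lemma \ref{cross} and summing over dyadic $S$, we obtain \eqref{upper}.

Put $R=16x^{2c\delta}N^2$.

\begin{lemma}\label{neighbours}
  Let $a\ge0$ be an absolute constant and let $a'=20(a+c+1)$. Suppose that $K\ge x^{a'\delta}$, and that $\mathcal W\subset\mathcal V$ has at least $x^{-a\delta}KN$ elements. Then there is a $v\in\mathcal W$ for which at least $x^{-a'\delta}KN$ elements $w\in\mathcal W$ satisfy
  \[
    x^{-a'\delta}N^2\le h(v,w)\le R.
  \]
\end{lemma}

\begin{proof}
  Let $T^{1/2}=x^{-(2a+2c+1)\delta}N$, and let $E$ denote the right side of \eqref{lower}. The pairs with $h(v,w)>R$ contribute at most $E/4$ to the left side of \eqref{lower}. By \eqref{upper}, those with $h(v,w)\le T$ contribute at most
  \[
    3x^{-(2a+c+1)\delta}K^2N\le E/4.
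  \]
  The number of pairs in $\mathcal W^2$ with $T<h(v,w)\le R$ is therefore at least
  \[
    \tfrac12T^{1/2}E=\tfrac12x^{-(2a+3c+1)\delta}|\mathcal W|^2.
  \]
  Choose $v$ by averaging.
\end{proof}

For each ordered pair of distinct elements of $\mathcal V$, fix a decomposition
\[
  \xi_v-\xi_w=\rho(v,w)+\lambda(v,w),
\]
in which $\rho(v,w)$ is a rational number whose reduced denominator $r$ satisfies
\[
  h(v,w)=r\left(1+M^2|\lambda(v,w)|\right).
\]
We make these choices so that $\rho(w,v)=-\rho(v,w)$. A triple of distinct elements $u,v,w$ is \emph{closed} if
\[
  \rho(u,v)+\rho(v,w)+\rho(w,u)=0.
\]
This does not depend on the order of $u,v,w$. It holds exactly when the corresponding sum of values of $\lambda$ vanishes.

\begin{lemma}\label{closed}
  Let $u,v\in\mathcal V$ with $N^2\lesssim h(u,v)\le R$. The number of $w\in\mathcal V$ for which $h(w,u)\le R$, $h(w,v)\le R$ and the triple $u,v,w$ is closed is $\lesssim KN^{1/2}$.
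\end{lemma}

\begin{proof}
  Let $q$ be the denominator of $\rho(u,v)$. Since $\rho(w,v)=\rho(w,u)+\rho(u,v)$, the denominators of $\rho(w,u)$ and $\rho(w,v)$ have the form $gd$ and $gd'$, where $(g,q)=1$ and every prime factor of $dd'$ divides $q$. Also $q$ divides the least common multiple of $d$ and $d'$, so that $(d,d')\le dd'/q$. Let $Z$ and $Z'$ be the powers of $2$ with
  \[
    Z\le1+M^2|\lambda(w,u)|<2Z,\qquad Z'\le1+M^2|\lambda(w,v)|<2Z'.
  \]
  Then $1+M^2|\lambda(u,v)|\ll\max(Z,Z')$. Sort the elements $w$ into classes according to the quadruple $(d,d',Z,Z')$. Only $O(x^{\eps})$ integers up to $R$ have all their prime factors dividing $q$, so there are $O(x^{\eps})$ classes.

  Let $w$ and $\tilde w$ lie in the same class, with corresponding factors $g$ and $\tilde g$. The rational number
  \[
    \rho(w,u)-\rho(\tilde w,u)=\rho(w,v)-\rho(\tilde w,v)
  \]
  has denominator dividing $g\tilde g\,(d,d')$. Its distance from $\xi_w-\xi_{\tilde w}$ is
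  \[
    |\lambda(w,u)-\lambda(\tilde w,u)|=|\lambda(w,v)-\lambda(\tilde w,v)|\ll\min(Z,Z')M^{-2}.
  \]
  It follows that
  \[
    h(w,\tilde w)\ll\frac{gdZ\cdot\tilde gd'Z'}{q\left(1+M^2|\lambda(u,v)|\right)}\le\frac{R^2}{h(u,v)}\lesssim N^2.
  \]
  By \eqref{inblock}, a block contains $\lesssim N$ such pairs. Hence each class meets each block in $\lesssim N^{1/2}$ elements.
\end{proof}

\begin{lemma}\label{open}
  Let $v_1,\dots,v_4$ be distinct elements of $\mathcal V$ with $h(v_i,v_k)\le R$ for all $i,k$, no three of which form a closed triple. Let $\mathcal W$ be a set of further elements $w\in\mathcal V$ such that $h(w,v_i)\le R$ for all $i$ and no triple $w,v_i,v_k$ is closed. Then $|\mathcal W|\lesssim KN^{2/3}$.
\end{lemma}

\begin{proof}
  Write $\rho(v_i,v_k)=c_{ik}/q_{ik}$ and $\rho(w,v_i)=b_i/r_i$ in lowest terms. All these denominators are at most $R$. For $i\ne k$,
  \begin{equation}\label{defect}
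    \frac{b_i}{r_i}+\frac{c_{ik}}{q_{ik}}-\frac{b_k}{r_k}=\frac{j_{ik}}{r_ir_kq_{ik}}
  \end{equation}
  with a nonzero integer $j_{ik}$. The left side is equal to $-\lambda(w,v_i)-\lambda(v_i,v_k)-\lambda(v_k,w)$. Each of these three terms has modulus at most $RM^{-2}$ divided by the corresponding denominator. Therefore
  \[
    1\le|j_{ik}|\le3R^2M^{-2}\max(r_i,r_k).
  \]
  Since $R^3\lesssim M^2$, we conclude that $|j_{ik}|\lesssim1$ and $\max(r_i,r_k)\gtrsim R$. We may thus assume that the integers $j_{ik}$ are the same for all $w\in\mathcal W$.

  \smallskip
  \emph{Step 1: a given pair of values $r_i,r_k$, with $i\ne k$, arises from $\lesssim K$ elements $w$.} Suppose that $r_i\ge r_k$. Equation \eqref{defect} determines $b_ir_k$ modulo $r_i$, and it shows that $(r_i,r_k)$ divides $j_{ik}$. So there are $\lesssim1$ possibilities for $b_i/r_i$ modulo $1$. Also
  \[
    |\xi_w-b_i/r_i|\le Rr_i^{-1}M^{-2}\lesssim M^{-2}.
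  \]
  Two elements $w,\tilde w$ with the same $b_i/r_i$ modulo $1$ therefore have $h(w,\tilde w)\lesssim1$. By \eqref{inblock}, they cannot be distinct elements of one block.

  \smallskip
  \emph{Step 2: the denominators lie on a bounded number of curves.} For distinct $i,k,l$, add the equations \eqref{defect} for the pairs $(i,k)$, $(k,l)$ and $(l,i)$. This gives
  \begin{equation}\label{variety}
    \frac{A_{ik}}{r_ir_k}+\frac{A_{kl}}{r_kr_l}+\frac{A_{li}}{r_lr_i}=B_{ikl},
  \end{equation}
  where
  \[
    A_{ik}=j_{ik}/q_{ik},\qquad B_{ikl}=\rho(v_i,v_k)+\rho(v_k,v_l)+\rho(v_l,v_i).
  \]
  These coefficients are nonzero and do not depend on $w$. After clearing denominators, \eqref{variety} becomes a system of four cubic equations in $(r_1,\dots,r_4)\in\mathbb C^4$. By B\'ezout's inequality, its solution set has $O(1)$ irreducible components, each of degree $O(1)$. Let $\mathcal X$ be a component that is not contained in a coordinate hyperplane, and regard $r_1,\dots,r_4$ as nonzero elements of its function field.

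  Let $\nu$ be a valuation of this field that is trivial on $\mathbb C$. We claim that $\nu(r_i)<0$ for at most one $i$. Put $\nu_i=\nu(r_i)$, relabel so that $\nu_1\ge\nu_2\ge\nu_3\ge\nu_4$, and suppose that $\nu_3<0$. The right side of \eqref{variety} has valuation $0$, so some term on the left has valuation at most $0$. For the indices $2,3,4$ this gives $\nu_2+\nu_3\ge0$, whence $\nu_2>0>\nu_3$. For the indices $1,2,3$, the term $A_{12}/(r_1r_2)$ now has negative valuation, strictly smaller than those of the other two terms. This contradicts \eqref{variety} and proves the claim.

  If two coordinates $r_i,r_k$ were algebraically independent on $\mathcal X$, the valuation $-\deg$ of $\mathbb C(r_i,r_k)$ would extend to a valuation contradicting the claim. Hence $\mathcal X$ is a point or a curve.

  \smallskip
  \emph{Step 3: counting.} If at least two coordinates are constant on $\mathcal X$, then $\mathcal X$ accounts for $\lesssim K$ elements $w$, by Step 1. Otherwise $\mathcal X$ is a curve on which at least three coordinates are nonconstant. Each of them has a pole on the smooth projective model of $\mathcal X$, and by the claim no two have a common pole. A generic linear form in the coordinates thus has at least three poles, so $\mathcal X$ has degree at least $3$. By Lemma \ref{points}(ii), it has $O(R^{1/3+\eps})$ integer points in $[1,R]^4$. By Step 1, these account for $\lesssim KR^{1/3}\lesssim KN^{2/3}$ elements $w$.
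\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
  We apply Lemma \ref{neighbours} four times. The constants $a$ that occur are absolute, so either $K\lesssim1$, as required, or the hypothesis $K\ge x^{a'\delta}$ holds on each occasion. Assume the latter.

  Start with $\mathcal W_0=\mathcal V$. Suppose that $1\le i\le4$ and $|\mathcal W_{i-1}|\gtrsim KN$. Lemma \ref{neighbours} provides $v_i\in\mathcal W_{i-1}$ and a set of $\gtrsim KN$ elements $w\in\mathcal W_{i-1}$ with
  \[
    N^2\lesssim h(v_i,w)\le R.
  \]
  Form $\mathcal W_i$ by deleting from this set all $w$ for which $w,v_i,v_k$ is closed for some $k<i$. For such $k$ we have $v_i\in\mathcal W_k$, and hence $N^2\lesssim h(v_i,v_k)\le R$. By Lemma \ref{closed}, we have deleted $\lesssim KN^{1/2}$ elements. Thus $|\mathcal W_i|\gtrsim KN$.

  By construction, $v_1,\dots,v_4$ and $\mathcal W_4$ satisfy the hypotheses of Lemma \ref{open}. Therefore
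  \[
    KN\lesssim|\mathcal W_4|\lesssim KN^{2/3},
  \]
  which is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{th2}, \ref{th3} and \ref{th4}}

\begin{proof}[Proof of Theorem \ref{th2}]
  We may assume that $\delta\le\delta_0$ for a small absolute constant $\delta_0$. Indeed, if $C\ge2/\delta_0$, then for larger $\delta$ we can take $\mathfrak E=\mathbb R/\mathbb Z$. Let $\Xi(\alpha)\ge x^{3/4-3\delta}$. As $\delta$ is small,
  \begin{equation}\label{small}
    x^{-1/6}+\Xi(\alpha)^{-3/16}\ll x^{-1/8-2\delta}.
  \end{equation}

  Heath-Brown's identity \cite{HB} states that, for $n\le2x$,
  \[
    \Lambda(n)=\sum_{j=1}^5(-1)^{j-1}\binom5j\sum_{\substack{n=n_1\cdots n_{2j}\\n_1,\dots,n_j\le(2x)^{1/5}}}\mu(n_1)\cdots\mu(n_j)\log n_{2j}.
  \]
  It expresses $f(\alpha,\beta;x)$ as a linear combination, with bounded coefficients, of $O((\log x)^{10})$ sums $\Sigma$ in which $n_i\sim N_i$ and $N_1\cdots N_{2j}\asymp x$. Whenever we merge variables below, the resulting coefficients are $O(x^{\eps})$.

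  \smallskip
  \emph{Case 1:} some $N_i\ge x^{1/4+4\delta}$. Then $i>j$, so $n_i$ carries the weight $1$ or $\log n_i$. By partial summation, Lemma \ref{typeI} and \eqref{small},
  \begin{equation}\label{good}
    \Sigma\ll x^{7/8-2\delta+\eps}.
  \end{equation}

  \smallskip
  \emph{Case 2:} a product of some of the $N_i$ lies in $[x^{1/4+4\delta},x^{1/2-8\delta}]$. Then \eqref{good} follows from Lemma \ref{typeII}.

  \smallskip
  \emph{Case 3:} neither of the above. The product of those $N_i$ that do not exceed $x^{1/4-12\delta}$ is less than $x^{1/4+4\delta}$, for otherwise a partial product would put us in Case 2. Hence at least three of the $N_i$ lie in $(x^{1/4-12\delta},x^{1/4+4\delta})$. Choose two of the corresponding variables, $n$ and $n'$, so that $n$ carries the weight $1$. Say $n\sim N'$. Put $y=x^{1/4-40\delta}$ and write $\Sigma=\Sigma'+\Sigma''$, where $\Sigma'$ consists of the terms in which $n$ has no prime factor greater than $y$.

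  In $\Sigma'$, multiply the prime factors of $n$ together in increasing order until the product $d$ first exceeds $x^{16\delta}$. This gives a unique factorization $n=dg$ with
  \[
    x^{16\delta}<d\le x^{1/4-24\delta},\qquad g>1.
  \]
  Apart from the condition that the full product lie in $(x,2x]$, the only conditions linking $d$ and $g$ are
  \[
    P^+(d)\le P^-(g),\qquad\lfloor N'/d\rfloor+1\le g,\qquad g\le\lfloor2N'/d\rfloor,
  \]
  where $P^+$ and $P^-$ denote the largest and least prime factors. Each has the form $A\le B$, where $A$ and $B$ are integers in $[0,x]$, one depending on $d$ and the other on $g$. Its indicator function is
  \[
    \int_0^1e\left(t(B-A)\right)\sum_{0\le l\le x}e(-lt)\,dt,
  \]
  so we can separate $d$ from $g$ at the cost of a factor $O((\log x)^3)$. Since
  \[
    x^{1/4+4\delta}\le dn'\le x^{1/2-8\delta},
  \]
  Lemma \ref{typeII} shows that $\Sigma'$ satisfies \eqref{good}.

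  In $\Sigma''$, we can write $n=pl$ uniquely, with $p>y$ and $l\le2x^{44\delta}$. Fix $l$, put $N=N'/l$, and merge $l$ with all the variables other than $p$. If any terms remain, then $y/2\le N\le x^{1/4+4\delta}$, and their sum has the form
  \[
    x^{\delta}\sum_{\substack{p\sim N\\p>y}}\ \sum_{x/p<m\le2x/p}a_m\,e(\alpha p^2m^2+\beta pm),
  \]
  where $|a_m|\le1$ and the $a_m$ do not depend on $\alpha$, $\beta$ or $p$. Its modulus is at most $x^{\delta}\sum_{p\sim N}G(\alpha p^2)$, with $G$ as in \eqref{G}.

  \smallskip
  We have thus found a family of at most $x^{45\delta}$ pairs $(N,G)$, independent of $\alpha$, such that
  \[
    \sup_{\beta}|f(\alpha,\beta;x)|\ll x^{7/8-2\delta+\eps}+x^{\delta}\sum_{(N,G)}\sum_{p\sim N}G(\alpha p^2).
  \]
  If \eqref{main} fails, then one of the sums over $p$ is at least $x^{7/8-50\delta}$. Among the $\alpha\in\mathbb R/\mathbb Z$ with $\Xi(\alpha)\ge x^{3/4-3\delta}$ for which \eqref{main} fails, take a maximal subset whose points are spaced at least $x^{-2}$ apart. By Lemma \ref{large}, applied to each pair $(N,G)$, this subset has at most $x^{C\delta}$ elements for an absolute constant $C$. We take $\mathfrak E$ to be its $x^{-2}$-neighbourhood.
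\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
  The bound \eqref{all} follows from Theorem \ref{th2} when $\Xi(\alpha)\ge x^{3/4-3\delta}$, and from Theorem \ref{th1} otherwise.

  For \eqref{moment}, fix $\delta<1/24$ with $C\delta\le1/4$. On $\mathfrak m\setminus\mathfrak E$ we have $f(\alpha,0;x)\ll x^{7/8-\delta}$, by \eqref{all}. On all of $\mathfrak m$ we have $f(\alpha,0;x)\ll x^{7/8+\eps}$, by \eqref{ghosh} and Theorem \ref{th1}. Hua's lemma gives $\int_0^1|f(\alpha,0;x)|^4\,d\alpha\ll x^{2+\eps}$. Hence
  \begin{align*}
    \int_{\mathfrak m}|f(\alpha,0;x)|^s\,d\alpha
    &\ll x^{2+(7/8-\delta)(s-4)+\eps}+x^{C\delta-2+7s/8+\eps}\\
    &\ll x^{2+\frac78(s-4)+\eps}\left(x^{-\delta(s-4)}+x^{-1/4}\right).\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
  Write $n=n_1\cdots n_k$ and divide the variables into dyadic ranges. The longest range has length $N\gg x^{1/3}$. Merge the other variables and apply Lemma \ref{typeI}.
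\end{proof}

\end{document}
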